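\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{set}[thm]{Setup}
\numberwithin{equation}{thm}

\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\I}{I}

\begin{document}
\title[The finiteness criterion for trace ideals]{A short proof of the finiteness criterion for trace ideals of curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Mathematics Subject Classification.} Primary: 13C05, Secondary: 13A15, 13B22}
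\thanks{{\em Key words and phrases.} trace ideal, curve singularity, endomorphism ring, numerical semigroup}

\begin{abstract}
Kobayashi and Kumashiro determined when a residually rational, analytically irreducible local domain of dimension one with infinite residue field has only finitely many trace ideals. We give a short, self-contained proof of their theorem, including its forms for arbitrary residue fields and for numerical semigroup rings. The pigeonhole principle yields a weak version of their criterion, and a telescoping product turns the weak version into the full one.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A singular curve usually carries too many isomorphism classes of ideals for a list to be possible, so one tries to classify distinguished families of ideals instead. Trace ideals form such a family. For a module $M$ over a commutative ring $R$, put
\[
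\tr_R(M)=\sum_{f\in\Hom_R(M,R)}f(M).
\]
The ideals that arise in this way are the \textit{trace ideals} of $R$; see \cite{li} for their general theory. This note concerns the following problem.

\begin{ques}(\cite[Question 3.7]{f}, \cite[Question 7.16(1)]{dms})\label{q}
For which Noetherian local rings is the set of trace ideals finite?
\end{ques}

Herzog and Rahimbeigi \cite{hr} related this property to finite representation type for analytically irreducible Gorenstein curve singularities over an infinite field. Kumashiro showed that it forces the normalization to be module-finite, and that analytically irreducible Arf rings have it (\cite[Theorem 2.6 and Corollary 5.5]{k}). Kobayashi and Kumashiro \cite{kk} then settled Question \ref{q} for the following rings, when the residue field is infinite.

Let $(R,\m,k)$ be a one-dimensional Noetherian local domain whose normalization $\ol R$ is module-finite over $R$ and is a discrete valuation ring with the same residue field $k$. Let $v$ be its normalized valuation, and list the values of the nonzero elements of $R$ as
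\[
H=\{a_0=0<a_1<a_2<\cdots\}.
\]
Put $I_i=\{x\in R\mid v(x)\ge a_i\}$ for $i\ge0$, and let $n$ be the colength in $R$ of the conductor $\fkc=R:\ol R$. Write $\T(R)$ for the set of nonzero trace ideals, and $\I(R)=\{I_0,\dots,I_n\}$ for the set of integrally closed ideals containing $\fkc$. Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.2]{kk}, in the more precise form of \cite[Theorems 3.8 and 4.1]{kk}.

\begin{thm}{\rm (Kobayashi--Kumashiro; Theorems \ref{main} and \ref{semigroup} below)}\label{kkthm}
For $R$ as above, conditions {\rm (1)--(3)} are equivalent.
\begin{enumerate}[\rm(1)]
\item $\T(R)=\I(R)$.
\item For $1\le i\le n-2$, some $q\in R$ of value $a_i$ satisfies $I_iI_{i+2}=qI_{i+2}$.
\item For $1\le i\le n-2$, every $q\in R$ of value $a_i$ satisfies $I_iI_{i+2}=qI_{i+2}$.
\end{enumerate}
When $k$ is infinite, one may add:
\begin{enumerate}
\item[\rm(4)] $\T(R)$ is finite.
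\end{enumerate}
When $R$ is the numerical semigroup ring $k[[H]]$, one may add:
\begin{enumerate}
\item[\rm(5)] $a_j+a_{i+1}-a_i\in H$ whenever $1\le i\le n-2$ and $i+2\le j\le n$.
\end{enumerate}
\end{thm}

The only earlier proof we know is that of \cite{kk}. It takes the largest index $i$ at which (2) fails, chooses $q,s\in R$ of values $a_i,a_{i+1}$, and verifies that the ideals $(q+\alpha s)+I_{i+2}$ are trace ideals and are distinct for distinct residues of $\alpha$ (\cite[Proposition 3.6 and Corollary 3.7]{kk}). Both verifications depend on a comparison of the indices $i$ and $i+1$ (\cite[Proposition 3.4]{kk}). Three separate descending inductions give (2)$\Rightarrow$(3), (3)$\Rightarrow$(1) and (5)$\Rightarrow$(2).

Our idea is to allow an error term. Put $S_j=I_j:I_j$. The equality in (2) says that $I_i\subseteq qS_{i+2}$, and we weaken this to
\[
I_i\subseteq qS_{i+2}+I_{i+2}.
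\]
Each of the five conditions gives the weaker inclusion directly, at each index separately. For (4), it is enough that two of the ideals $(q+\alpha s)+I_{i+2}$ have the same trace; we never need to know whether these ideals are trace ideals, or whether they are distinct. In the other direction, the weaker inclusions let us choose generators of $I_i$ for which (3) is a telescoping product. This one step serves for all the conditions, and the descending inductions disappear.

The test ideals $(q+\alpha s)+I_{i+2}$ are taken from \cite{kk}. So is the use of a ratio $s/q$ to move $I_{i+2}$ into $I_{i+3}$, which occurs in the proof of \cite[Proposition 3.4]{kk}. Our Proposition \ref{rigid} is a shortened form of the last part of the proof of \cite[Theorem 3.8]{kk}. Reading an equality $IM=qM$ in terms of a birational extension is familiar from \cite[Proposition 4.5]{dms}, and traces are bounded by means of such extensions in \cite[Proposition 3.9]{dms} and \cite[Lemma 2.5]{k}. None of these results is assumed below.

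Section \ref{prelim} recalls the standard facts that we need. Section \ref{curves} proves the equivalence of (1)--(4), and Section \ref{numerical} treats (5).

\begin{conv}
Colons are taken in the fraction field $Q$ of $R$, so that $X:Y=\{h\in Q\mid hY\subseteq X\}$. Parentheses, as in $(q)$, denote ideals of $R$, and $\ell$ denotes length over $R$. We set $v(0)=\infty$. The field $k$ and the integer $n\ge0$ are arbitrary unless we say otherwise.
\end{conv}

\section{Preliminaries}\label{prelim}

Everything in this section is known. We include the brief arguments for completeness.

\begin{set}\label{setup}
We keep the ring $R$ and the notation $v$, $a_i$, $\fkc$, $n$ of the introduction, and let $\n$ be the maximal ideal of $\ol R$. The ideals $I_i$ and the rings $S_i=I_i:I_i$ are defined for all $i\ge0$, including $i>n$.
\end{set}

\begin{rem}\label{basic}
\begin{enumerate}[\rm(1)]
\item If $q\in R$ has value $a_i$, then $q^{-1}I_i\subseteq\ol R=R+\n$, so $I_i=(q)+I_{i+1}$. As $\m I_i\subseteq I_{i+1}$, we get $\ell(I_i/I_{i+1})=1$.
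\item The conductor is a nonzero ideal of $\ol R$ contained in $R$. It is therefore one of the $I_i$, and (1) shows that $\fkc=I_n$. Hence $I_i=\n^{a_i}$ and $S_i=\ol R$ for $i\ge n$.
\item We have $R\subseteq S_i\subseteq\ol R$. An element of $S_i$ of value $0$ is a unit of the integral extension $\ol R$, hence a unit of $S_i$.
\item The integral closure of an ideal $J$ is $J\ol R\cap R$. Thus the integrally closed ideals containing $\fkc$ are indeed $I_0,\dots,I_n$.
\end{enumerate}
\end{rem}

\begin{fact}{\rm (\cite[Proposition 2.4]{kt})}\label{formula}
A nonzero ideal $J$ satisfies $\tr_R(J)=(R:J)J\supseteq J$, and it is a trace ideal if and only if $R:J=J:J$.
\end{fact}

Indeed, the homomorphisms $J\to R$ are the multiplications by elements of $R:J$. This gives the formula and the ``if'' part. If $J=\tr_R(M)$ and $h\in R:J$, then $hf\in\Hom_R(M,R)$ for every $f\in\Hom_R(M,R)$, so $hJ\subseteq J$.

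\begin{lem}{\rm (cf.\ \cite[Propositions 2.2 and 2.6]{hr})}\label{closed}
The ideal $I_i$ is a trace ideal if and only if $i\le n$.
\end{lem}

\begin{proof}
Let $i\le n$ and $h\in R:I_i$. Then $h\fkc$ is an $\ol R$-module contained in $R$, so $h\fkc\subseteq\fkc$. Hence $v(h)\ge0$, and $hI_i\subseteq I_i$. If $i>n$, then $I_i\cong\ol R\cong I_n$, so $\tr_R(I_i)=I_n\ne I_i$.
\end{proof}

\section{Finiteness of trace ideals of curve singularities}\label{curves}

We work in Setup \ref{setup}. For $i\ge0$, consider the condition
\[
I_i\subseteq qS_{i+2}+I_{i+2}\quad\text{for some $q\in R$ of value $a_i$.}\tag{$*_i$}
\]
It always holds for $i=0$ (take $q=1$) and for $i\ge n-2$ (where $S_{i+2}=\ol R$). The first proposition removes the error term $I_{i+2}$.

\begin{prop}\label{telescope}
Assume that $(*_j)$ holds for all $j\ge0$. Then $I_iI_{i+2}=qI_{i+2}$ for every $i\ge0$ and every $q\in R$ of value $a_i$.
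\end{prop}

\begin{proof}
First, if $(*_j)$ holds with an element $p$, then it holds with any $p'\in R$ of value $a_j$. Indeed, write $p'=up+y$ with $u\in S_{j+2}$ and $y\in I_{j+2}$. Then $v(u)=0$, so $u$ is a unit of $S_{j+2}$, and $p=u^{-1}(p'-y)\in p'S_{j+2}+I_{j+2}$.

Starting from $q_i=q$, we now choose elements $q_j\in R$ of value $a_j$ for all $j\ge i$. Given $q_j$, take any $s\in R$ of value $a_{j+1}$. By the first paragraph, $s=h_jq_j+y$ with $h_j\in S_{j+2}$ and $y\in I_{j+2}$. Put $q_{j+1}=h_jq_j=s-y$, which lies in $R$ and has value $a_{j+1}$.

Since $h_j$ lies in $S_{j+2}$ and has positive value, it multiplies $I_{j+2}$ into $I_{j+3}$. The composite
\[
I_{i+2}\xrightarrow{\ h_i\ }I_{i+3}\xrightarrow{\ h_{i+1}\ }\cdots\xrightarrow{\ h_{j-1}\ }I_{j+2}\subseteq I_{i+2}
\]
is multiplication by $q_j/q$. Thus $q_jI_{i+2}\subseteq qI_{i+2}$ for all $j\ge i$.

Finally, the $q_j$ generate $I_i$: Remark \ref{basic}(1) gives $I_i=(q_i,\dots,q_{m-1})+I_m$ for $m>i$, and $I_m\subseteq q\fkc\subseteq(q)$ for large $m$. Hence $I_iI_{i+2}=qI_{i+2}$.
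\end{proof}

The second proposition says that this equality leaves only one candidate for a trace ideal of least value $a_i$.

\begin{prop}\label{rigid}
Let $I\in\T(R)$, and let $q$ be an element of least value in $I$, say $v(q)=a_i$. If $I_iI_{i+2}=qI_{i+2}$, then $I=I_i$.
\end{prop}

\begin{proof}
Any ideal $X$ with $XI\subseteq(q)$ lies in $I$, because $X=(q^{-1}X)q\subseteq(R:I)I=I$ (cf.\ \cite[Lemma 3.7]{dms}). Put $J=(q)+I_{i+2}$, so that $JI_i\subseteq(q)$ by hypothesis. As $I\subseteq I_i$, we may take $X=J$, and we get $J\subseteq I\subseteq I_i$. Since $\ell(I_i/J)\le1$, either $I=I_i$ or $I=J$. In the second case we may take $X=I_i$, and again $I=I_i$.
\end{proof}

We can now prove the criterion.

\begin{thm}\label{main}
Each of conditions {\rm (1)--(3)} of Theorem \ref{kkthm} is equivalent to
\[
\text{$(*_i)$ holds for all $1\le i\le n-2$.}\tag{$*$}
\]
If $k$ is infinite, then so is condition {\rm (4)}.
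\end{thm}

\begin{proof}
Assume $(*)$. Then $(*_i)$ holds for all $i\ge0$, so Proposition \ref{telescope} applies and gives (3). Together with Proposition \ref{rigid}, it also shows that every nonzero trace ideal is one of the $I_i$, and (1) follows by Lemma \ref{closed}.

The implications (3)$\Rightarrow$(2) and (1)$\Rightarrow$(4) are trivial. Also (2)$\Rightarrow(*)$, since $I_iI_{i+2}=qI_{i+2}$ gives $q^{-1}I_i\subseteq S_{i+2}$.

It remains to deduce $(*)$ from (1), and from (4) when $k$ is infinite. Fix $1\le i\le n-2$, and choose $q,s\in R$ of values $a_i,a_{i+1}$. For $x\in R$, put
\[
\tau(x)=\tr_R\bigl((x)+I_{i+2}\bigr)\in\T(R).
\]
By Lemma \ref{closed} and Fact \ref{formula}, we have $R:((x)+I_{i+2})\subseteq R:I_{i+2}=S_{i+2}$, and therefore
\[
(x)+I_{i+2}\ \subseteq\ \tau(x)\ \subseteq\ xS_{i+2}+I_{i+2}.
\]
So it suffices to find $x\in R$ of value $a_i$ with $I_i\subseteq\tau(x)$.

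(1)$\Rightarrow(*)$: The ideal $\tau(q)$ is one of the $I_j$ and contains $q$, so it contains $I_i$. Take $x=q$.

(4)$\Rightarrow(*)$: As $k$ is infinite and $\T(R)$ is finite, there are $\alpha,\beta\in R$ with $\alpha-\beta\notin\m$ and $\tau(q+\alpha s)=\tau(q+\beta s)$. This ideal contains
\[
(q+\alpha s,\ q+\beta s)+I_{i+2}=(q,s)+I_{i+2}=I_i.
\]
Take $x=q+\alpha s$.
\end{proof}

\section{Finiteness of trace ideals of numerical semigroup rings}\label{numerical}

In this section $R=k[[H]]\subseteq k[[t]]$ for a numerical semigroup $H$ and a field $k$. This ring falls under Setup \ref{setup}, and $I_i$ consists of the power series whose exponents all lie in $\{a_j\mid j\ge i\}$. The next result completes the proof of Theorem \ref{kkthm}.

\begin{thm}\label{semigroup}
For $R=k[[H]]$, condition {\rm (5)} of Theorem \ref{kkthm} is equivalent to $(*)$.
\end{thm}

\begin{proof}
Let $1\le i\le n-2$.

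$(*)\Rightarrow$(5): For $j\ge i+2$, Proposition \ref{telescope} gives $t^{a_{i+1}}t^{a_j}\in I_iI_{i+2}=t^{a_i}I_{i+2}$. Hence $a_j+a_{i+1}-a_i\in H$.

(5)$\Rightarrow(*)$: The relation $a_j+a_{i+1}-a_i\in H$ is automatic for $j>n$, so it holds for all $j\ge i+2$. This means that $t^{a_{i+1}-a_i}\in S_{i+2}$. Hence
\[
I_i=(t^{a_i},t^{a_{i+1}})+I_{i+2}\subseteq t^{a_i}S_{i+2}+I_{i+2}.\qedhere
\]
\end{proof}

We close with an example showing that, at a single index, $(*_i)$ is strictly weaker than the equality $I_iI_{i+2}=qI_{i+2}$. This is why the proof of Proposition \ref{telescope} uses the later indices as well.

\begin{ex}
Let $H=\{0,9,12,13,15,16\}\cup\{m\mid m\ge18\}$. Then $t^3\in S_3$, so $(*_1)$ holds with $q=t^9$. However, $t^{26}\in I_1I_3$ and $26-9\notin H$, so $I_1I_3\ne qI_3$ for every $q\in R$ of value $9$. The chain in Proposition \ref{telescope} breaks at its second arrow: an element $h_2\in S_4$ of value $a_3-a_2=1$ would send $t^{16}$ to an element of $R$ of value $17$.
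\end{ex}

\begin{thebibliography}{9}

\bibitem{dms}
H. Dao, S. Maitra, and P. Sridhar, \textit{On reflexive and $I$-Ulrich modules over curve singularities}, arXiv:2101.02641.

\bibitem{f}
E. Faber, \textit{Trace ideals, normalization chains, and endomorphism rings}, Pure Appl. Math. Q. \textbf{16} (2020), no.~4, 1001--1025.

\bibitem{hr}
J. Herzog and M. Rahimbeigi, \textit{On the set of trace ideals of a Noetherian ring}, arXiv:2112.04241.

\bibitem{kk}
T. Kobayashi and S. Kumashiro, \textit{The set of trace ideals of curve singularities}, arXiv:2203.04469.

\bibitem{kt}
T. Kobayashi and R. Takahashi, \textit{Rings whose ideals are isomorphic to trace ideals}, arXiv:1807.00291.

\bibitem{k}
S. Kumashiro, \textit{When are trace ideals finite?}, arXiv:2108.00414.

\bibitem{li}
H. Lindo, \textit{Trace ideals and centers of endomorphism rings of modules over commutative rings}, arXiv:1603.08576.

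\end{thebibliography}

\end{document}
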